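\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title{Bondal--Orlov reconstruction for tame stacks\\ via local canonical rings}
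\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito and Olander showed that derived equivalent smooth, proper, tame stacks with
trivial generic stabilizer and nowhere torsion canonical bundle are isomorphic,
and that the equivalence is standard away from codimension two. We give a short
proof of their theorem over an arbitrary field, without Tannaka duality,
Fourier--Mukai kernels or point-like objects. In codimension one, the
isomorphism is read off from the $\ZZ$-graded canonical rings of small open
substacks. The coarse spaces are compared by means of rational functions on
curves.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a field $k$, and write $D(\cX)=D^b_{\Coh}(\cX)$ for the bounded coherent
derived category of a scheme or stack $\cX$ over $k$. Equivalences of such
categories are always taken to be exact and $k$-linear. The model for all
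attempts to recover $\cX$ from $D(\cX)$ is the following.

\begin{theorem}[\cite{BO}]
Let $X$ and $Y$ be smooth projective varieties with $D(X)\cong D(Y)$. If
$\omega_X$ is ample or anti-ample, then $X\cong Y$, and the autoequivalences of
$D(X)$ are generated by automorphisms, twists by line bundles, and shifts.
\end{theorem}

Ballard \cite{Bal} extended this to Gorenstein varieties and Favero \cite{Fav}
to certain non-proper ones. Kawamata \cite[Theorem 6.1]{Kaw} recovered the coarse
spaces of a class of complex orbifolds with cyclic stabilizers. Our subject is
the recent theorem of Ito and Olander \cite{IO}, which recovers the stack itself.

By a \emph{tame orbifold} we mean a smooth, proper, connected, tame algebraic
stack over $k$, of positive dimension and with trivial generic stabilizer. It
need not be Deligne--Mumford, and its coarse space need not be a scheme. A line
bundle $L$ on a tame orbifold is \emph{nowhere torsion} if every coherent sheaf
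$M$ with $M\otimes L\cong M$ has finite support.

\begin{theorem}[{\cite[Theorems 1.4 and 4.26]{IO}}; see Theorem \ref{thm-weak}]
\label{thm-main}
Let $\cX,\cY$ be tame orbifolds with nowhere torsion canonical bundles, and let
$F:D(\cX)\to D(\cY)$ be an equivalence. Then $\cX\cong\cY$. More precisely, one
can find a $k$-isomorphism $f:\cY\to\cX$, a line bundle $L$ on $\cY$, an integer
$n$, and an open $\cV\subset\cY$ with complement of codimension at least two,
such that
\begin{enumerate}
\item $F(E)|_\cV\cong(f^*E\otimes L[n])|_\cV$, naturally in $E\in\Coh(\cX)$;
\item $\Supp F(E)=f^{-1}(\Supp E)$ for all $E\in D(\cX)$.
\end{enumerate}
These conditions determine $n$, and determine $f$ and $L$ up to isomorphism.
\end{theorem}

The purpose of this paper is to give a simpler proof. We keep the outline of
\cite{IO}, which has four steps, and replace the arguments for the first three.

\begin{enumerate}[label=\arabic*.]
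\item \emph{Matching the points.} In \cite{IO} this rests on point-like objects
and on the faithfulness of the normal bundle of a residual gerbe, which is
deduced from the classification of finite linearly reductive group schemes. We
need only that every simple skyscraper sheaf is a subquotient of $\cO_\cX$
(Lemma \ref{lem-conormal}).

\item \emph{The isomorphism in codimension one.} In \cite{IO} one describes
$\cX$ as a root stack in codimension one, classifies point-like objects there,
constructs a symmetric monoidal structure on $F$, and applies coherent Tannaka
duality \cite{HR}. We observe that $F(\cO_\cX)$ is indecomposable on every open
substack, so it is a shifted line bundle in codimension one. Then $F$ identifies
the rings $R=\bigoplus_{m\in\ZZ}\Gamma(\cW,\omega^m)$ of corresponding small
opens $\cW$, and $\cW=[\Spec R/\Gm]$. This gives the isomorphism and formula (i)
together.

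\item \emph{The isomorphism of coarse spaces.} In \cite{IO} it comes from the
support of a Fourier--Mukai kernel, whose existence is Peng's extension
\cite{Peng} of Orlov's representability theorem. We instead apply $F$ to
multiplication by a rational function on a curve (Proposition
\ref{prop-coarse}).

\item \emph{Extension across codimension two.} This is the usual purity argument,
which we reproduce as Lemma \ref{lem-extend}.
\end{enumerate}

Several of the ingredients are classical. Recovering a canonical ring from the
Serre functor is the idea of \cite{BO}. Recovering functions on open subsets from
Verdier quotients appears in the work of Balmer \cite{Bm} and Rouquier
\cite{Rou}, and in the proof of the Bondal--Orlov theorem by Ito and Matsui
\cite{IM}. The presentation of a stack by the $\Gm$-torsor of a faithful line
bundle is that of Abramovich and Hassett \cite[\S2.3]{AH}.

No result of \cite{IO} is used in the proofs. In Section \ref{sec-strong}, which
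is not needed for Theorem \ref{thm-main}, we apply the same method to the
situation of \cite[Theorem 1.7]{IO}, where nothing is assumed about
$\omega_\cY$.

\section{Structure of tame orbifolds}

This section concerns a single tame orbifold $\cX$, of dimension $d$. Section
\ref{sec-conventions} lists the results we quote. Section \ref{sec-points}
treats sheaves supported at a point. Section \ref{sec-rings} describes $\cX$ in
codimension one by graded rings, and Section \ref{sec-extend} explains how to
pass from there to all of $\cX$.

\subsection{Conventions and quoted results}\label{sec-conventions}

Let $\pi:\cX\to X$ be the coarse space. Then $X$ is a normal, integral, proper
algebraic space, and $\pi$ is a proper homeomorphism which is an isomorphism over
a dense open subscheme. We identify the points of $\cX$ with those of $X$.
Tameness means that $\pi_*$ is exact on quasi-coherent sheaves.

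An open substack is \emph{big} if its complement has codimension $\geq2$, and
\emph{coarsely affine} if its coarse space is an affine scheme. On a coarsely
affine open, quasi-coherent sheaves have no higher cohomology, so vector bundles
are projective.

We use the following four results, all of which are also used in \cite{IO}.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} \emph{Local structure} \cite[Theorem 3.2]{AOV}. The space $X$ has
an \'etale cover by affine schemes $X_1$ such that
$\cX\times_XX_1\cong[\Spec B/G]$, where $\Spec B$ is finite over $X_1$ and $G$ is
a finite locally free group scheme over $X_1$.

\item\label{B} \emph{Duality} \cite[Corollary 3.2]{HP}. The right adjoint of
$R\Gamma(\cX,-)$ sends $k$ to $\omega[d]$, where $\omega=\omega_\cX$ is a line
bundle, the canonical bundle. As all objects of $D(\cX)$ are perfect,
$-\otimes\omega[d]$ is a Serre functor:
$\Hom(E_1,E_2\otimes\omega[d])\cong\Hom(E_2,E_1)^*$.

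\item\label{C} \emph{Localization} \cite[Proposition B.1]{HLLP}. For
$\cW\subset\cX$ open, restriction identifies $D(\cW)$ with the Verdier quotient
of $D(\cX)$ by the objects supported on $\cX\setminus\cW$.

\item\label{D} \emph{Purity} (\cite[Lemme 2]{MB}, \cite[Theorem 7.1.3]{CS}).
If $G$ is a finite locally free group scheme over a regular scheme, then
restriction of $G$-torsors to a big open is an equivalence of categories.
\end{enumerate}
We also need three standard facts from \cite{SP}.
\begin{itemize}
\item A separated Noetherian algebraic space is a scheme near each point of
codimension $\leq1$ (Tag 0ADD).
\item A Noetherian algebraic space is affine if its quasi-coherent sheaves have
no higher cohomology (Tag 07V6).
\item A reduced algebraic stack with quasi-compact inertia has a dense open which
is a gerbe over an algebraic space (Tag 06RC).
\end{itemize}

\subsection{Sheaves supported at a closed point}\label{sec-points}

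Let $x\in\cX$ be a closed point, and let $D_x\subset D(\cX)$ consist of the
objects with support in $\{x\}$. Let $\cG=\cG_x$ be the residual gerbe, that is,
the reduced closed substack on $\{x\}$, and let $I$ be its ideal. Coherent sheaves
on $\cG$ are locally free, so $\Coh(\cG)$ is semisimple by tameness. Choose a
morphism $q:\Spec k'\to\cG$ with $k'/k$ finite. It is finite and faithfully flat.
We put $Q_x=q_*\cO$ and regard it also as a sheaf on $\cX$.

\begin{lemma}\label{lem-skyscraper}
The sheaf $Q_x$ has the following properties.
\begin{enumerate}
\item $Q_x\otimes\omega\cong Q_x$.
\item $Q_x$ generates $D_x$ as a thick subcategory.
\item For $E\in D(\cX)$, we have $x\in\Supp E$ if and only if
$\Hom(E,Q_x[i])\neq0$ for some $i$.
\item The stabilizer of $q$ acts faithfully on $q^*Q_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the projection formula. For (ii), note that $D_x$ is generated by
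sheaves $S$ on $\cG$, and that $S$ is a summand of
$q_*q^*S\cong Q_x^{\oplus r}$. Part (iii) follows from adjunction and Nakayama's
lemma. For (iv), the stabilizer acts freely on the nonempty affine scheme
$\Spec k'\times_\cG\Spec k'$, whose ring of functions is $q^*Q_x$.
\end{proof}

\begin{lemma}\label{lem-conormal}
Every simple object of $\Coh(\cG)$ is a summand of $I^j/I^{j+1}$ for some
$j\geq0$.
\end{lemma}

\begin{proof}
We show that for any $0\neq S\in\Coh(\cG)$ there is a $j$ with
$\Hom(S,I^j/I^{j+1})\neq0$. By flat base change, we may replace $X$ by an affine
\'etale neighborhood of $x$ as in \ref{A}, with a single point over $x$. Then
there is a finite faithfully flat morphism $p:\Spec B\to\cX$, and $H=p_*\cO$ is a
vector bundle. Generators of the $\Gamma(X,\cO)$-module $\Hom(H,\cO)$ define a
map $H\to\cO^{\oplus r}$. It is injective over the dense open where $\pi$ is an
isomorphism, hence injective.

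Now $S$ embeds in $p_*p^*S$, which is a quotient of some
$H^{\oplus m}\subset\cO^{\oplus rm}$. Thus $S$ embeds in a quotient $M$ of
$\cO^{\oplus rm}$. Since $IS=0$, the Artin--Rees lemma gives $S\cap I^jM=0$ for
$j\gg0$. For the largest $j$ with $S\cap I^jM\neq0$, this intersection embeds in
$I^jM/I^{j+1}M$, which is a quotient of $(I^j/I^{j+1})^{\oplus rm}$. The claim
follows because $\Coh(\cG)$ is semisimple.
\end{proof}

\subsection{Local canonical rings}\label{sec-rings}

We say that $\omega$ is \emph{faithful} at a point if the stabilizer acts
faithfully on its fiber. This is an open condition, since the kernel of the
action of the inertia on $\omega$ is finite over $\cX$. Let $\cX^\circ$ be the
largest open on which $\omega$ is faithful and whose coarse space is a scheme.

\begin{prop}\label{prop-big}
The open $\cX^\circ$ is big.
\end{prop}

\begin{proof}
Since $X$ is a scheme in codimension one, it suffices to find a point of each
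prime divisor $\cD\subset\cX$ at which $\omega$ is faithful. Choose a closed point
$x$ in a dense open of $\cD$ which is a gerbe over an algebraic space. The stacks
$\cG=\cG_x$ and $\cX$ are regular, so $\cG\to\cX$ is a regular immersion of
codimension $d$. As $\cG$ is a fiber of the gerbe, its conormal sheaf in $\cD$ is
a trivial bundle. That sheaf is the cokernel of $\cO(-\cD)|_\cG\to I/I^2$. By
semisimplicity,
\[
I/I^2\cong\cO_\cG^{\oplus(d-1)}\oplus N
\]
for some line bundle $N$ on $\cG$.

By the Koszul resolution, $\mathcal{E}xt^i(\cO_\cG,\omega)$ vanishes for
$i\neq d$ and equals $\omega|_\cG\otimes\det(I/I^2)^{-1}$ for $i=d$. So \ref{B}
gives
\[
\Gamma(\cG,\omega|_\cG\otimes N^{-1})\cong\Ext^d(\cO_\cG,\omega)
\cong\Gamma(\cG,\cO_\cG)^*\neq0,
\]
and therefore $N\cong\omega|_\cG$. By Lemma \ref{lem-conormal}, every simple sheaf
on $\cG$ is a power of $\omega|_\cG$. In particular $Q_x$ is a sum of such
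powers, and $\omega$ is faithful at $x$ by Lemma \ref{lem-skyscraper}(iv).
\end{proof}

For $\cW\subset\cX$ open and $E\in D(\cX)$ or $E\in D(\cW)$, set
\[
\Gamma_*(\cW,E)=\bigoplus_{m\in\ZZ}\Hom_{D(\cW)}(\cO,E\otimes\omega^m),
\qquad R(\cW)=\Gamma_*(\cW,\cO).
\]
Then $R(\cW)$ is a graded $k$-algebra and $\Gamma_*(\cW,E)$ is a graded module
over it. The product of $r:\cO\to\omega^l$ and $s:\cO\to E\otimes\omega^m$ is the
composite $rs=(s\otimes1_{\omega^l})\circ r$. We write
\[
\cP_\cW=\underline{\Spec}_\cW\Big(\bigoplus_{m\in\ZZ}\omega^m\Big)
\]
for the $\Gm$-torsor of $\omega|_\cW$, so that $\cW=[\cP_\cW/\Gm]$.

\begin{lemma}\label{lem-graded}
Let $\cW\subset\cX^\circ$ be coarsely affine. Then $\cP_\cW=\Spec R(\cW)$. Hence
$\Gamma_*(\cW,-)$ identifies $\Coh(\cW)$ with the finitely generated graded
$R(\cW)$-modules, and $\Gamma_*(\cW,E[i])=\Gamma_*(\cW,H^i(E))$ for
$E\in D(\cW)$.
\end{lemma}

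\begin{proof}
Since $\omega$ is faithful, $\cP_\cW$ has trivial stabilizers and is an algebraic
space. It is affine over $\cW$, so its quasi-coherent sheaves have no higher
cohomology. It is thus an affine scheme, and its ring of functions is $R(\cW)$.
The rest is descent along $\cP_\cW\to\cW$.
\end{proof}

\subsection{Extension across codimension two}\label{sec-extend}

The next lemma and its proof are known. See \cite[Theorem 4.6 and Proposition
A.1]{FMN} for Deligne--Mumford stacks and \cite[Proposition 4.10]{IO} for tame
stacks.

\begin{lemma}\label{lem-extend}
Let $\cX,\cY$ be tame orbifolds, with coarse spaces $X,Y$.
\begin{enumerate}
\item Given two morphisms from a smooth $k$-stack to $\cX$, any $2$-isomorphism
between them over a dense open extends uniquely.
\item Let $f:\cV\to\cU$ be an isomorphism between big opens of $\cY$ and $\cX$. If
the induced map of coarse spaces extends to an isomorphism $Y\to X$, then $f$
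extends to an isomorphism $\cY\to\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sheaf of $2$-isomorphisms is finite over the source, because $\cX$ has
finite diagonal. The source is normal, so a section over a dense open extends
uniquely.

(ii) By (i), it is enough to extend $f$ and $f^{-1}$ as morphisms, and by symmetry
we consider only $f$. Again by (i), local extensions glue, so we may work smooth
locally on $\cY$. We may thus replace $\cY$ by a regular affine scheme whose map
to $X$ factors through a chart $X_1$ as in \ref{A}. Then $f$ is given by a
$G$-torsor $P\to\cV$ and an equivariant $X_1$-morphism $P\to\Spec B$. By \ref{D},
the torsor extends to a torsor $\overline P\to\cY$. This is finite locally free
over $\cY$, so $\Gamma(\overline P,\cO)=\Gamma(P,\cO)$ by Hartogs' lemma. Hence
the equivariant morphism extends as well.
\end{proof}

\section{Bondal--Orlov reconstruction for tame orbifolds}

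Throughout this section, $\cX,\cY$ are tame orbifolds with coarse spaces $X,Y$,
and $F:D(\cX)\to D(\cY)$ is an equivalence. We write $\omega$ and $\pi$ on both
sides. Sections \ref{sec-supports}--\ref{sec-coarse} carry out the first three
steps described in the introduction, and Section \ref{sec-weak} completes the
proof of Theorem \ref{thm-main}.

Equivalences commute with Serre functors, so
$F(E\otimes\omega)[\dim\cX]\cong F(E)\otimes\omega[\dim\cY]$ naturally in $E$.
Taking $E=Q_x$ and comparing the top degrees of cohomology gives
$\dim\cX=\dim\cY$. We therefore have a natural isomorphism
\[
\theta_E:F(E\otimes\omega)\xrightarrow{\ \sim\ }F(E)\otimes\omega .
\]
In particular, each cohomology sheaf $M$ of $F(Q_x)$ satisfies
$M\otimes\omega\cong M$. If $\omega_\cY$ is nowhere torsion, $F(Q_x)$ thus has
finite support. Arguing likewise for $F^{-1}$, we see that the hypotheses of
Theorem \ref{thm-main} imply:
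\begin{equation}\label{star}\tag{$*$}
\text{$F(Q_x)$ and $F^{-1}(Q_y)$ have finite support for all closed points
$x\in\cX$, $y\in\cY$.}
\end{equation}
This is the only use we make of the nowhere torsion condition. We assume
\eqref{star} from Proposition \ref{prop-support} through Section \ref{sec-weak}.

\subsection{Supports}\label{sec-supports}

\begin{lemma}\label{lem-block}
If $F(Q_x)$ has finite support, then $F(D_x)\subset D_y$ for some closed point
$y\in\cY$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-skyscraper}(ii), all objects of $F(D_x)$ have finite support.
The indecomposable ones are then supported at single points. For a simple sheaf
$S$ on $\cG=\cG_x$, Lemma \ref{lem-conormal} provides nonzero maps
\[
S\longrightarrow\cO_\cX/I^{j+1}\longrightarrow\cO_\cG .
\]
All three sheaves are indecomposable, the last two because they are structure
sheaves of connected closed substacks. Objects with disjoint supports admit no
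nonzero maps, so $F(S)$ is supported at the same point $y$ as $F(\cO_\cG)$. The
simple sheaves generate $D_x$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop-support}
There is a homeomorphism $h:|\cY|\to|\cX|$ such that
$\Supp F(E)=h^{-1}(\Supp E)$ for all $E\in D(\cX)$.
\end{prop}

\begin{proof}
Lemma \ref{lem-block}, applied to $F$ and $F^{-1}$, gives a bijection $h$ on
closed points with $F(D_{h(y)})=D_y$. By Lemma \ref{lem-skyscraper}(iii), a closed
point $x$ lies in $\Supp E$ exactly when $E$ has a nonzero map to an object of
$D_x$. This proves the formula on closed points. Every closed set is a support, so
$h$ is a homeomorphism between the subspaces of closed points. It extends
uniquely to the sober Jacobson spaces $|\cY|$ and $|\cX|$.
\end{proof}

For an open $\cW\subset\cX$, write $\cW'=h^{-1}(\cW)\subset\cY$. Note that $\cW$ is
big if and only if $\cW'$ is. By \ref{C}, the functor $F$ induces equivalences
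\[
F:D(\cW)\xrightarrow{\ \sim\ }D(\cW').
\]
They commute with restriction and transform supports by $h$. Every morphism in
$D(\cW)$ is a fraction of morphisms in $D(\cX)$, so $\theta$ is also natural for
morphisms in $D(\cW)$.

\subsection{The equivalence in codimension one}\label{sec-codimone}

\begin{lemma}\label{lem-line}
There are a line bundle $L$ on $\cY$ and an integer $n$ such that
$F(\cO_\cX)\cong L[n]$ on a big open of $\cY$.
\end{lemma}

\begin{proof}
Put $T=F(\cO_\cX)$. For every nonempty open $\cW$, the ring
$\End(T|_{\cW'})\cong\Gamma(\cW,\cO)$ is a domain. So $T$ is nonzero and
indecomposable on every nonempty open of $\cY$.

Since $\cY$ is regular, there is a big open $\cV\subset\cY^\circ$ on which each
$H^i(T)$ is locally of projective dimension $\leq1$ and is locally free modulo
torsion. Restrict to a nonempty coarsely affine open of $\cV$. There
$\Ext^j(H^i(T),-)$ vanishes on coherent sheaves for $j\geq2$, so
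$T\cong\bigoplus_iH^i(T)[-i]$. Moreover, each $H^i(T)$ is the direct sum of its
torsion and a vector bundle. Being indecomposable of full support, $T$ is a
shifted vector bundle. On a small enough open subscheme this bundle is both free
and indecomposable, so its rank is one. The shift $n$ is determined at the generic
point. Thus $T|_\cV\cong L[n]|_\cV$ for $L=H^{-n}(T)^{\vee\vee}$, which is
reflexive of rank one and hence invertible on $\cY$.
\end{proof}

Until the end of Section \ref{sec-coarse}, we replace $F$ by
$F(-)\otimes L^{-1}[-n]$, which does not change $h$. By Lemma \ref{lem-line} and
Proposition \ref{prop-big}, the next statement then applies to some big open
$\cU$.

\begin{prop}\label{prop-rings}
Let $\cU\subset\cX^\circ$ be an open such that $\cU'\subset\cY^\circ$ and
$F(\cO_\cX)|_{\cU'}\cong\cO_{\cU'}$. Then $h|_{\cU'}$ underlies a $k$-isomorphism
$f:\cU'\to\cU$, and there are isomorphisms
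\[
F(E)|_{\cU'}\cong f^*(E|_\cU),\qquad E\in\Coh(\cX),
\]
which are natural for morphisms $E_1|_\cW\to E_2|_\cW$ defined over any open
$\cW\subset\cU$.
\end{prop}

\begin{proof}
Fix an identification of $F(\cO_\cX)$ with $\cO$ over $\cU'$. Iterating $\theta$
and its inverse gives natural isomorphisms
$\theta_{E,m}:F(E\otimes\omega^m)\to F(E)\otimes\omega^m$ for $m\in\ZZ$, which
satisfy
$\theta_{E,m+l}=(\theta_{E,m}\otimes1)\circ\theta_{E\otimes\omega^m,l}$. For
$\cW\subset\cU$ open and $E\in D(\cX)$, define
\[
\varphi_E:\Gamma_*(\cW,E)\longrightarrow\Gamma_*(\cW',F(E)),\qquad
\varphi_E(s)=\theta_{E,m}\circ F(s)\quad(\deg s=m).
\]
This is a graded $k$-linear bijection. It commutes with restriction and is natural
for morphisms in $D(\cW)$. For $r\in R(\cW)$ of degree $l$, naturality of $\theta$
gives
\begin{align*}
\varphi_E(rs)
&=(\theta_{E,m}\otimes1)\circ\theta_{E\otimes\omega^m,l}\circ F(s\otimes1)\circ F(r)\\
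&=(\theta_{E,m}\otimes1)\circ(F(s)\otimes1)\circ\theta_{\cO,l}\circ F(r)
=\varphi_\cO(r)\,\varphi_E(s).
\end{align*}
So $\varphi_\cO:R(\cW)\to R(\cW')$ is an isomorphism of graded $k$-algebras, and
$\varphi_E$ is an isomorphism of graded modules over it.

Call an open $\cW\subset\cU$ \emph{small} if both $\cW$ and $\cW'$ are coarsely
affine. Small opens are stable under intersection, since $X$ and $Y$ are
separated. They also form a basis. Indeed, let $y\in\cU'$ and let
$\cA\subset\cU'$ be a coarsely affine neighborhood of $y$. Choose a coarsely
affine $\cW$ with $y\in\cW'\subset\cA$, and then $b\in\Gamma(\cA,\cO)$ whose
nonvanishing locus satisfies $y\in\cA_b\subset\cW'$. Put
$a=\varphi_\cO^{-1}(b|_{\cW'})\in\Gamma(\cW,\cO)$. Then $F$ takes the cone of $a$
to the cone of $b|_{\cW'}$. Comparing supports gives $(\cW_a)'=\cA_b$, so $\cW_a$
is small.

For $\cW$ small, Lemma \ref{lem-graded} turns $\varphi_\cO$ into a
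$\Gm$-equivariant isomorphism of schemes $\cP_{\cW'}\to\cP_\cW$. These
isomorphisms commute with restriction, so they glue to an equivariant isomorphism
$\cP_{\cU'}\to\cP_\cU$. Dividing by $\Gm$ gives $f$. We have $f^{-1}(\cW)=\cW'$ for
all small $\cW$, so $f$ induces $h$ on points.

Finally, let $E\in\Coh(\cX)$. By Lemma \ref{lem-graded}, the bijections
$\varphi_{E[i]}$ for $i\neq0$ show that $F(E)|_{\cU'}$ is a sheaf. For $\cW$ small,
the module isomorphism $\varphi_E$ is then an isomorphism
$f^*(E|_\cW)\to F(E)|_{\cW'}$. These isomorphisms glue, and they inherit the stated
naturality from $\varphi$.
\end{proof}

\subsection{Comparison of coarse spaces}\label{sec-coarse}

Fix a big open $\cU$ and an isomorphism $f:\cU'\to\cU$ as in Proposition
\ref{prop-rings}. Points of an algebraic space cannot always be separated by
rational functions, but points of a curve can. This suggests the following
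argument.

\begin{prop}\label{prop-coarse}
The map of coarse spaces induced by $f$ extends to an isomorphism $Y\to X$ which
equals $h$ on points.
\end{prop}

\begin{proof}
Let $V\subset\cU'$ be a dense open subscheme. We regard $V$ and $f(V)$ as opens of
$Y$ and $X$. Let $Z\subset Y\times_kX$ be the reduced closure of the graph of
$f|_V$. We claim that if a closed point $z\in Z$ has images $y\in Y$ and $x\in X$,
then $x=h(y)$.

Suppose not. Choose an integral closed curve in $Z$ which passes through $z$ and
meets the graph of $f|_V$. (Find one in an affine \'etale chart, and take the
closure of its image.) Its normalization $C$ is a regular proper curve, with maps
$\alpha:C\to X$ and $\beta:C\to Y$. Both are birational onto their images, and
$\alpha=f\circ\beta$ generically. Let $c\in C$ lie over $z$. By Riemann--Roch, there
is a $g\in k(C)$ with a pole at $c$ and no other pole.

Put $E=\pi^*\alpha_*\cO_C\in\Coh(\cX)$ and $\cW=\cX\setminus\{x\}$. Since
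$\alpha(c)=x$, multiplication by $g$ is an endomorphism of $E|_\cW$. Applying $F$,
we get an endomorphism of $F(E)|_{\cW'}$, and hence an endomorphism $\gamma$ of the
coherent sheaf
\[
N=\big(\beta^*\pi_*H^0(F(E))\big)/\text{torsion}
\]
over the open $\beta^{-1}(\cW')\subset C$. This open contains $c$, because
$h(y)\neq x$. By Proposition \ref{prop-rings}, the generic fiber of $N$ is that of
$\alpha^*\alpha_*\cO_C$, namely $k(C)$, and $\gamma$ acts on it as multiplication
by $g$. So $N$ is a line bundle, and $\gamma$ is a function which is regular at $c$
and generically equal to $g$. This contradiction proves the claim.

As $h$ is bijective, the claim shows that the projections $Z\to Y$ and $Z\to X$
have finite fibers over closed points. They are proper, hence finite. They are
also birational, and $X,Y$ are normal, so they are isomorphisms. The resulting
isomorphism $Y\to X$ agrees with the map induced by $f$ on $V$, hence on the whole
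coarse space of $\cU'$. It agrees with $h$ on closed points, hence on all points.
\end{proof}

\subsection{Reconstruction: Weak form}\label{sec-weak}

\begin{theorem}\label{thm-weak}
The conclusions of Theorem \ref{thm-main} hold for every equivalence $F$ satisfying
\eqref{star}. In particular, they hold when $\omega_\cX$ and $\omega_\cY$ are
nowhere torsion.
\end{theorem}

\begin{proof}
Take $L,n$ from Lemma \ref{lem-line}, take $f:\cU'\to\cU$ as in Section
\ref{sec-coarse}, and put $\cV=\cU'$. By Proposition \ref{prop-coarse} and Lemma
\ref{lem-extend}(ii), $f$ extends to a $k$-isomorphism $\cY\to\cX$ which induces
$h$. Now (i) is Proposition \ref{prop-rings} and (ii) is Proposition
\ref{prop-support}.

Suppose that $(f_1,L_1,n_1,\cV_1)$ also satisfies (i) and (ii). Taking
$E=\cO_\cX$ in (i) gives $n_1=n$, and gives $L_1\cong L$ on a big open, hence on
$\cY$. By (ii), $f$ and $f_1$ agree on points. Choose a nonempty affine open
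subscheme $U\subset\cX$ whose preimage $V$ lies in $\cV\cap\cV_1$. By (i), the
functors $f^*,f_1^*:\Coh(\cX)\to\Coh(V)$ are isomorphic. Any $a\in\Gamma(U,\cO)$ is
the restriction of a map $J\to\cO_\cX$, where $J$ is a coherent ideal with
$J|_U=\cO_U$. Naturality for this map and for the inclusion $J\subset\cO_\cX$ gives
$f^*a=f_1^*a$. Thus $f$ and $f_1$ agree on $V$, and $f\cong f_1$ by Lemma
\ref{lem-extend}(i).
\end{proof}

\subsection{Reconstruction: Strong form}\label{sec-strong}

The hypotheses of the next theorem are those of \cite[Theorem 1.7]{IO}.

\begin{theorem}\label{thm-strong}
Assume that $\omega_\cX$ is nowhere torsion, that $X$ is a scheme, and that for each
closed point $x$, every simple sheaf on $\cG_x$ is a power of
$\omega_\cX|_{\cG_x}$. Then the conclusions of Theorem \ref{thm-main} hold with
$\cV=\cY$, without any assumption on $\omega_\cY$.
\end{theorem}

\begin{proof}
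The objects $F^{-1}(Q_y)$ have finite support, so Lemma \ref{lem-block} gives a map
$h$ on closed points with $F^{-1}(D_y)\subset D_{h(y)}$. Let $E_1,E_2\in D_x$ be
nonzero. A simple quotient of the top cohomology sheaf of $E_1$ differs by a power
of $\omega$ from a simple subsheaf of the bottom cohomology sheaf of $E_2$. So there
is a nonzero map $E_1\to E_2\otimes\omega^m[i]$ for some $m,i$. The objects
$F^{-1}(Q_y)$ are pairwise orthogonal and invariant under $-\otimes\omega$, so $h$
is injective. By Lemma \ref{lem-skyscraper}(iii), $F(Q_x)$ is supported on
$h^{-1}(x)$. This proves \eqref{star}, and Theorem \ref{thm-weak} shows that $h$
comes from an isomorphism $\cY\to\cX$.

By Lemma \ref{lem-skyscraper}(iv), we have $\cX^\circ=\cX$, and so
$\cY^\circ=\cY$. Put $T=F(\cO_\cX)$. If $\cW$ is coarsely affine, then so is $\cW'$,
and for $i\neq0$ we get
\[
\Gamma_*(\cW',T^\vee\otimes^{\mathbb{L}}T[i])
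=\bigoplus_m\Hom_{D(\cW')}(T,T\otimes\omega^m[i])\cong\Gamma_*(\cW,\cO[i])=0 .
\]
Thus $T^\vee\otimes^{\mathbb{L}}T$ is a sheaf, by Lemma \ref{lem-graded}. Its derived
fibers have no cohomology in positive degrees, so each derived fiber of $T$ is
concentrated in one degree. Hence $T$ is a shifted vector bundle, and therefore
$T\cong L[n]$ on all of $\cY$. We conclude by applying Proposition \ref{prop-rings}
to $F(-)\otimes L^{-1}[-n]$ with $\cU=\cX$.
\end{proof}

The resulting isomorphism of functors on $\Coh(\cX)$ extends to $D(\cX)$ by
\cite[Proposition 3.3]{CaS} and the almost ample set constructed in \cite{Peng}.
That last step is the same as in \cite[Theorem 4.35]{IO}.

\end{document}
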